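\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
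\DeclareMathOperator{\tr}{trees}

\title{Deformations of the braid arrangement and the Brownian excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universality theorem for the regions of the arrangements $\{x_i-x_j=s\mid 1\le i<j\le n,\ s\in S\}$, where $S\not\subseteq\{0\}$ is any finite set of integers. As $n\to\infty$, a uniformly random region, rescaled by $\sqrt n$, converges to the Brownian excursion. The set $S$ enters only through one scaling constant, which can be read from the generating function of the regions. No symmetry or transitivity is assumed.

We then determine the limit law of the distance enumerator for every $S$. It is a linear combination of an Airy variable and an independent Gaussian variable. We compute both coefficients whenever $S$ has a center of symmetry, which covers the Linial arrangement and the truncated affine arrangements of Postnikov and Stanley.
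\end{abstract}

\maketitle

\section{Introduction}
This article describes the typical region of a deformed braid arrangement of large dimension. For a finite set $S\subset\ZZ$, the \emph{$S$-braid arrangement} $\mA_S(n)$ consists of the hyperplanes
$$\{(x_1,\ldots,x_n)\in\RR^n\mid x_i-x_j=s\},\qquad 1\le i<j\le n,\quad s\in S.$$
The sets $\{-1,0,1\}$, $\{0,1\}$, $\{-1,1\}$ and $\{1\}$ give the Catalan, Shi, semiorder and Linial arrangements.

The regions of many such arrangements were counted by Shi~\cite{Shi}, Athanasiadis~\cite{Ath}, and Postnikov and Stanley~\cite{PS}. Bernardi~\cite{Ber} unified these results. He expressed the number of regions for every $S$ as a signed count of trees, and gave a bijection with trees when $S$ is \emph{transitive}. The signed count was studied further in~\cite{BH,GL}.

Much less is known about the regions themselves, and counting them according to further parameters is one of the directions proposed in~\cite[Section 9.3]{Ber}. The classical parameter is the \emph{distance}, which is the number of hyperplanes separating a region from a base region. For the Catalan and Shi arrangements and their extended versions, its distribution reduces to the area of lattice paths and parking functions. We know of no such reduction for the Linial arrangement or for a general set $S$.

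Our goal is to show that all these arrangements have the same large scale behavior. Each region has a least point in the non-negative orthant. We prove that the coordinates of this point, read in a canonical order, converge to the Brownian excursion, and that all the other points of the region have the same limit shape (Theorem~\ref{thm:shape}). We also find the limit law of the distance (Theorem~\ref{thm:dist}). Here is what this gives for the Linial arrangement.

\begin{example}
Let $\kappa=1.2784\ldots$ be the solution of $\kappa=1+e^{-\kappa}$, and let $\ee$ be the normalized Brownian excursion. Choose a region of $\mA_{\{1\}}(n)$ uniformly at random. The largest coordinate of its least point, divided by $\sqrt{n/\kappa}$, converges in law to $\max\ee$. The number $D_n$ of pairs $i<j$ such that $x_i-x_j>1$ on the region satisfies
$$\frac{D_n-\frac12\binom n2}{n^{3/2}}\ \longrightarrow\ -\frac{\sqrt\kappa}{3}\int_0^1\ee(t)\,dt+\frac{\mN}{6},$$
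where $\mN$ is a standard Gaussian variable independent of $\ee$.
\end{example}

In Section~\ref{sec:def} we encode regions by forests. The theorems are stated in Sections~\ref{sec:shape} and~\ref{sec:dist}, and proved in Section~\ref{sec:proofs}. The main difficulty is that the forests are defined by a condition which involves the labels and ties different branches together, so that the usual theory of random trees~\cite{Ald} does not apply directly. We proceed in three stages.
\begin{itemize}
\item We cut the forests into independent pieces, and show that the size of a piece has exponential tails at the critical point (Proposition~\ref{prop:tails}).
\item We explore the pieces in two different orders. This gives the limit shape, and shows that neighboring levels of the forest are almost equally populated (Lemmas~\ref{lem:walk} to~\ref{lem:levels}).
\item We estimate sums over pairs of vertices, and in particular the distance (Lemmas~\ref{lem:local} to~\ref{lem:rotation}).
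\end{itemize}
Section~\ref{sec:end} contains some remarks and open questions.

\section{Definitions and known results}\label{sec:def}

\subsection{Basic definitions}
We write $\NN=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A \emph{region} of $\mA_S(n)$ is a connected component of the complement of its hyperplanes. Let $r_S(n)$ be the number of regions, and let $R_S(t)=\sum_{n\ge0}r_S(n)t^n/n!$.

Throughout, \emph{$S$ is a finite set of integers with greatest common divisor $1$}. Every finite set $S\not\subseteq\{0\}$ reduces to this case by a dilation. We let $m=\max\{|s|:s\in S\}$. Reversing the order of the coordinates exchanges $\mA_S(n)$ and $\mA_{-S}(n)$. We therefore carry out all constructions assuming that $-m\in S$, and transport them by this reversal otherwise.

The closure of a region $\rho$ is defined by inequalities $x_i-x_j\le c$, so it is stable under coordinatewise minimum. Hence $\overline\rho\cap\RR_{\ge0}^n$ has a least element, which we call the \emph{least point} of $\rho$.

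\subsection{Labeled forests}
A \emph{site} is a pair $v=(x_v,u_v)$, made of an integer \emph{level} $x_v$ and a real \emph{label} $u_v$. Sites are ordered lexicographically. Two sites $v,w$ with $u_v<u_w$ are \emph{adjacent} if $x_v-x_w\in S$.

We consider rooted forests whose vertices are sites with distinct labels, and in which every child is greater than its parent. The \emph{preorder} $\prec$ lists each vertex before its descendants, and visits siblings (and roots) in decreasing order. Every ordering of a finite set of sites is the preorder of exactly one such forest: the parent of $w$ is the last site before $w$ which is smaller than $w$, if there is one.

\begin{definition}
Such a forest is \emph{linked} if every non-root vertex $w$ is adjacent to its parent, or to a vertex in the subtree of a sibling greater than $w$. An \emph{$S$-forest} is a linked forest whose roots have level $0$. An \emph{$S$-tree} is an $S$-forest with one root.
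\end{definition}

The greatest child of a vertex $v$ is adjacent to $v$. So all the children of $v$ have levels between $x_v$ and $x_v+m$. The next lemma combines the usual description of the regions of a graphical arrangement~\cite{GZ} with the lexicographic normal form of Anisimov and Knuth~\cite{AK}.

\begin{lemma}\label{lem:bij}
The regions of $\mA_S(n)$ are in bijection with the $S$-forests with label set $[n]$. If the forest has vertices $(x_i,i)$, and its labels in preorder are $\omega(1),\ldots,\omega(n)$, then the region has least point $\xx=(x_1,\ldots,x_n)$ and contains the point $\mathbf z$ given by
\begin{equation}\label{eq:z}
z_{\omega(k)}=x_{\omega(k)}+\frac{k}{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $\xx\in\RR_{\ge0}^n$, let $G_\xx$ be the graph on $[n]$ with an edge $\{i<j\}$ whenever $x_i-x_j\in S$. The regions $\rho$ with $\xx\in\overline\rho$ correspond to the acyclic orientations of $G_\xx$, where $i\to j$ means that $y_i-x_i<y_j-x_j$ for $\yy\in\rho$. If a source $i$ has $x_i>0$, then $x_i$ can be decreased within $\overline\rho\cap\RR^n_{\ge0}$. If $\xx$ vanishes on all the sources and $\yy\in\overline\rho\cap\RR^n_{\ge0}$, then $\yy-\xx$ is non-negative on the sources, hence everywhere. Thus regions correspond to pairs made of a point $\xx$ and an acyclic orientation of $G_\xx$ whose sources have level $0$. This condition forces $\xx\in\NN^n$.

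Identify $i$ with the site $(x_i,i)$. An ordering of the sites is the preorder of a linked forest if and only if each $w$ having a parent $v$ is adjacent to a site $w'$ with $v\preceq w'\prec w$. The lexicographically greatest linear extension of an orientation has this property, since otherwise $w$ could be moved in front of $v$. Any other linear extension first differs from it by having some $v'$ in place of some $w>v'$. The sites $w'$ with $v'\preceq w'\prec w$ come after $w$ in the greatest extension, so they are not adjacent to $w$. The parent of $w$ is one of them, so the property fails.

Hence acyclic orientations correspond to linked forests. Every source is a root, and the greatest root is a source. So the sources have level $0$ if and only if the roots do. Finally, $\mathbf z$ is on the side prescribed by the orientation for each hyperplane through $\xx$, and on the side of $\xx$ for every other hyperplane.
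\end{proof}

\begin{example}
Let $S=\{-1\}$ and $\xx=(1,0,1,2)$. The order $2,3,4,1$ is the preorder of an $S$-tree, in which the root $2$ has children $3$ and $1$, and $4$ is the child of $3$. The vertex $1$ is not adjacent to its parent, but it is adjacent to $4$.
\end{example}

\subsection{Known limit laws}\label{sec:known}
We denote by $\ee$ the normalized Brownian excursion, and by $\mB=\int_0^1\ee$ its area, whose law is the \emph{Airy distribution}. Recall that $\EE\max\ee=\sqrt{\pi/2}$ and $\EE\mB=\sqrt{\pi/8}$. Convergence of processes is in law, for the uniform norm.

For the Catalan arrangement, the distance is the sum of the number of inversions of a permutation and the area of an independent Dyck path. This area is asymptotically Airy~\cite{Tak}. For the Shi arrangement, the Pak--Stanley labeling~\cite{Sta} relates the distance to the area of parking functions, which is also asymptotically Airy~\cite{FPV,DH}. Random unit interval graphs, which are close to the semiorder case, are related to $\ee$ in~\cite{BBFGP}. To our knowledge, these families and their extended versions are the only ones for which results of this kind were available.

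We will use the following standard facts.
\begin{itemize}
\item \emph{Burkholder's inequality}~\cite{Bur}. For martingale differences $X_j$ and $r\ge2$, one has $\|\sum X_j\|_r^2\le C_r\sum\|X_j\|_r^2$.
\item \emph{Sampling without replacement}~\cite[Chapter 3]{Kal}. For each $N$, let $a_1,\ldots,a_N\in\RR^2$ have sum $0$. Suppose that $\max|a_j|=o(\sqrt N)$ and $\frac1N\sum a_ja_j^{\mathsf T}\to\Sigma$. Let $V_k$ be the partial sums in a uniformly random order. Then $V_{\lfloor Nt\rfloor}/\sqrt N$ converges to a Brownian bridge of covariance $\Sigma$. Moreover, for any vectors with sum $0$, $\EE\max|V_k|^2\le C\sum|a_j|^2$. (Apply Doob's inequality to the martingale $V_k/(N-k)$ for $k\le N/2$, and reverse time.)
\item \emph{Vervaat's theorem}~\cite{Ver}. A standard Brownian bridge, shifted cyclically so as to start at its minimum, has the law of $\ee$.
\end{itemize}

\section{Random regions of $S$-braid arrangements}\label{sec:shape}
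Let $\rho$ be a uniformly random region of $\mA_S(n)$, and let $\xx$ and $\omega$ be as in Lemma~\ref{lem:bij}. Let $x_{(1)}\le\cdots\le x_{(n)}$ be the sorted coordinates of $\xx$, and let $L(x)$ be the number of coordinates equal to $x$. For $0<\eps<1/2$, the \emph{$\eps$-bulk} is the set of integers between $x_{(\lceil\eps n\rceil)}$ and $x_{(\lceil(1-\eps)n\rceil)}$.

\begin{thm}\label{thm:shape}
There is a constant $\sigma=\sigma_S>0$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item[(a)] The process $\big(x_{\omega(\lceil nt\rceil)}/\sqrt n\big)_{0<t\le1}$ converges to $\sigma\ee$.
\item[(b)] The process $\big(L(x_{(\lceil nt\rceil)})/\sqrt n\big)_{0<t\le1}$ converges to $\frac2\sigma\ee$.
\item[(c)] For each $\eps$, with probability tending to $1$, every point $\yy\in\rho$ satisfies
$$|(y_i-y_j)-(x_i-x_j)|\le\eps\sqrt n$$
for all $i,j$ such that $x_i$ and $x_j$ are in the $\eps$-bulk.
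\end{enumerate}
If $t_c$ is the radius of convergence of $R_S$, then $\sigma$ is determined by
\begin{equation}\label{eq:sigma}
\log R_S(t)=\log R_S(t_c)-\frac1\sigma\sqrt{2(1-t/t_c)}+O(t_c-t),\qquad t\uparrow t_c.
\end{equation}
\end{thm}

Part (a) says that if the coordinates of the point $\mathbf z\in\rho$ are sorted by their fractional parts, then their integer parts trace an excursion. Part (b) describes the density of the coordinates at unit scale. Part (c) shows that the limit shape belongs to the region, and not just to its least point.

\begin{cor}
Choose a point $\yy$ in each region in any way, and let $y_*$ be a median of its coordinates. For a uniformly random region, the empirical distribution of the numbers $(y_i-y_*)/(\sigma\sqrt n)$ converges in law to the occupation measure of $\ee$, centered at its median.
\end{cor}

\begin{proof}
By (c), a translate of $\yy$ along $(1,\ldots,1)$ is within $\eps\sqrt n$ of $\xx$ on all but $2\eps n$ coordinates. Now apply (a), and the continuity of the increasing rearrangement of $\ee$.
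\end{proof}

\section{Distance enumerators}\label{sec:dist}
The \emph{base region} is the one containing the points such that $0<x_i-x_j<1$ for all $i<j$. Let $\dist(\rho)$ be the number of hyperplanes separating $\rho$ from it. The \emph{distance enumerator} is $\sum_\rho q^{\dist(\rho)}$. We set
$$\|S\|=\sum_{s\in S}|s|,\qquad \eta=|\{s\in S: s>0\}|-|\{s\in S:s\le0\}|.$$

\begin{thm}\label{thm:dist}
There is a real constant $\gamma=\gamma_S$ such that, for a uniformly random region $\rho$ of $\mA_S(n)$,
$$\frac{\dist(\rho)-\frac{|S|}2\binom n2}{n^{3/2}}\ \longrightarrow\ -\alpha\,\mB+\frac{\eta}{6}\,\mN,\qquad\text{where }\ \alpha=\frac{\|S\|-\eta\gamma}{\sigma},$$
and $\mN$ is a standard Gaussian variable independent of $\mB$. The convergence is in law, and the expectations also converge. If $S=\{a-s\mid s\in S\}$ for an integer $a$, then $\gamma=a/3$.
\end{thm}

Thus the limit is determined by $R_S$ and elementary data whenever $\eta=0$ or $S$ has a center of symmetry. Equations for $R_S$ are given for every $S$ in~\cite[Section 6]{Ber}.

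\begin{example}
View $t$ as a function of $P=\log R_S(t)$. Then~\eqref{eq:sigma} says that $\sigma^2=-d^2(\log t)/dP^2$ at the critical point. The known equations for $R=R_S$ give the following values.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c|c|c}
&equation&$\sigma^2$&$\alpha$&$|\eta|$\\\hline
Catalan&$R=1+tR^2$&$2$&$\sqrt2$&$1$\\
Shi&$R=e^{tR}$&$1$&$1$&$0$\\
semiorder&$R=1+(1-e^{-t})R^2$&$2/(3\log\frac43)$&$\sqrt{6\log(4/3)}$&$0$\\
Linial&$R^2=e^{t(1+R)}$&$1/\kappa$&$\sqrt\kappa/3$&$1$
\end{tabular}
\end{center}
The first two rows agree with the results recalled in Section~\ref{sec:known}.
\end{example}

\section{Proofs}\label{sec:proofs}
From now on, labels are taken in $(0,1)$ and integrated against Lebesgue measure. The definition of $S$-forests involves only the relative order of the labels, so each region corresponds to a set of forests of volume $1/n!$. Give each vertex a weight $t$, and let $P(t)$ be the total weight of the $S$-trees. An $S$-forest is a set of $S$-trees, hence $R_S=e^P$. We translate levels freely when a tree is used as a subtree.

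\subsection{Cutting forests into pieces}
A site is \emph{low} if its label is less than $1/2$, and \emph{high} if it is greater. A tree is low or high according to its root. A \emph{bud} is a high vertex $w$ which is the only child of a low vertex $v$, and satisfies $x_w=x_v+m$.

\begin{lemma}\label{lem:subst}
In an $S$-forest, the subtree of a bud $w$ can be replaced by any high $S$-tree, translated to level $x_w$. The result is an $S$-forest.
\end{lemma}

\begin{proof}
Let $v$ be the parent of $w$, and let $w'$ be the root of the new subtree. Since $-m\in S$, the site $w'$ is adjacent to all the low sites of level $x_v$, including $v$. Outside the subtree, the linking condition can only be affected at a smaller sibling $v'$ of $v$ or of an ancestor of $v$. Such a vertex satisfies $v'<v$. If $x_{v'}=x_v$, then $v'$ is low, hence adjacent to $w'$. If $x_{v'}<x_v$, then $v'$ was adjacent to no vertex of the old subtree.
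\end{proof}

A \emph{piece} is an $S$-tree $B$ whose buds have no children. Let $\xi(B)$ be its number of buds and $|B|$ its number of other vertices. We write $v\in B$ when $v$ is one of these other vertices. Note that $\xi(B)\le|B|$, and that all levels in $B$ are at most $m|B|$. We give $B$ the weight $t^{|B|}(2y)^{\xi(B)}$, so that each bud contributes $y$ after integration of its label.

Let $\Psi(t,y)$ be the total weight of the pieces, $\Phi(t,y)$ that of the high pieces, and $A(t)$ that of the high $S$-trees. Cut a tree at those buds which have no bud as a proper ancestor. Lemma~\ref{lem:subst} gives
\begin{equation}\label{eq:system}
A=\Phi(t,A),\qquad P=\Psi(t,A).
\end{equation}
We also have the coefficientwise inequalities
\begin{equation}\label{eq:gadget}
\Psi-\Phi\ge\frac{ty}2,\qquad \Phi\ge\frac{t^3}{48}\exp(\Psi-\Phi).
\end{equation}
The first counts the pieces made of a low root and a bud. For the second, take a path $(0,u_0),(m,u_1),(2m,u_2)$ with $\frac12<u_0<u_1<u_2$, and attach to its root any set of low pieces translated to level $m$. Their roots are smaller than $(m,u_1)$ and adjacent to $(2m,u_2)$, so the result is a piece. These constructions also show that \emph{every low or high site of level $0$ is the root of a piece having a bud}.

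\begin{prop}\label{prop:tails}
The series $A$ and $P$ have the same radius of convergence $t_c\in(0,\infty)$, and converge at $t_c$. Let $y_c=A(t_c)$. Then $\Psi(t,y)$ is finite for some $t>t_c$ and $y>y_c$, and $\partial_y\Phi(t_c,y_c)=1$.
\end{prop}

\begin{proof}
Decomposing at the root gives $P\le te^{(m+1)P}$ coefficientwise, so $P$ has a positive radius of convergence. By~\eqref{eq:gadget}, $A\ge\frac{t^3}{48}e^{P-A}\ge\frac{t^3}{48}e^{tA/2}$, which proves the first assertion. Differentiating~\eqref{eq:system} shows that $\partial_y\Phi(t,A(t))<1$ for $t<t_c$. Hence $\partial_y\Phi(t_c,y_c)\le1$, and~\eqref{eq:gadget} gives
\begin{equation}\label{eq:finite}
\partial_y\Psi(t_c,y_c)<\infty .
\end{equation}

\emph{An equation for pieces.} The \emph{type} of a piece with root $v$ consists of the label $u_v$, and the set of sites smaller than $v$ which are adjacent to some vertex of the piece (buds included). This set is a finite union of intervals in levels $-m,\ldots,0$. Suppose that some translated pieces are attached to a new root. The label of this root, together with the levels and types of the pieces, determines whether the result is linked, whether a child of the root is a bud, and the type of the result.

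Let $\beta_{t,y}$ be the measure on types induced by the weight of pieces. Decomposing at the root shows that it satisfies
\begin{equation}\label{eq:fixed}
\beta=ty\,\beta_0+t\,\mF(\beta),\qquad \mF(\beta)=\sum_{k\ge0}\frac1{k!}\mF_k(\beta,\ldots,\beta).
\end{equation}
Here $\beta_0$ accounts for the pieces made of a root and a bud, and $\mF_k$ for the other pieces whose root has $k$ children. On the Banach space of finite signed measures, $\mF_k$ is a positive $k$-linear map of norm at most $(m+1)^k$. The measure $\beta_c=\beta_{t_c,y_c}$ has finite mass $P(t_c)$. Let $K$ be the differential of $t_c\mF$ at $\beta_c$. We claim that
\begin{equation}\label{eq:gap}
\|K^j\|\longrightarrow0\qquad(j\to\infty).
\end{equation}

\emph{Proof of the claim.} A \emph{$k$-context} is what remains of a piece after removing the subtree of a non-bud vertex at depth $k$, remembering only the level of this vertex and its parent. A \emph{filling} of the context is a piece which can be put back in this slot, with a non-bud root, so as to give a piece. Let $\delta_B$ be the Dirac mass at the type of a piece $B$. Then $K^k\delta_B$ is obtained by integrating, over the $k$-contexts having $B$ as a filling, the Dirac mass at the resulting type. In particular
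$$\beta^\bullet=\sum_{k\ge0}K^k(t_cy_c\beta_0)$$
is the measure on types induced by the pieces with a marked bud. It is finite by~\eqref{eq:finite}. Therefore $\|K^j\beta^\bullet\|\to0$, as this is the tail of a convergent series.

If the slot of a $k$-context has level at most $m$, then its $k$ ancestors form an increasing sequence in $\{0,\ldots,m\}\times(0,1)$. These sequences have volume at most $(m+1)^k/k!$. Each ancestor, with its other subtrees, has weight at most $t_ce^{(m+1)P(t_c)}$. So we can fix $k$ such that these contexts have total weight at most $1/4$.

For every other $k$-context, the resulting type does not depend on the filling. Let $\beta'$ be the finite measure on types induced by these contexts. Each of them has a filling with a bud: if a filling has none, replace one of its leaves by a piece with the same root and a bud. Small changes of the labels of this filling give a set of such fillings of positive weight. By Fubini's theorem, $\beta'$ is absolutely continuous with respect to $\beta^\bullet$. Hence, for $M$ large enough, $\beta'$ is at most $M\beta^\bullet$ plus a measure of mass $1/4$.

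Thus, for every $B$, the measure $K^k\delta_B$ is at most $M\beta^\bullet$ plus a measure of mass $1/2$. Since $K$ is given by a positive kernel,
$$\|K^{j+k}\|\le M\|K^j\beta^\bullet\|+\tfrac12\|K^j\|,$$
and~\eqref{eq:gap} follows.

\emph{Conclusion.} By~\eqref{eq:gap}, $K$ has spectral radius less than $1$, so it is a strict contraction for an equivalent norm. For $(t,y)$ near $(t_c,y_c)$, the right-hand side of~\eqref{eq:fixed} is then a contraction of a small closed ball centered at $\beta_c$. Iterating from $\beta_c$ gives a finite positive fixed point. It dominates the iterates of $0$, which increase to $\beta_{t,y}$. Hence $\Psi(t,y)$ is finite. Finally, if $\partial_y\Phi(t_c,y_c)<1$, the implicit function theorem would extend $A$ analytically around $t_c$, contradicting Pringsheim's theorem.
\end{proof}

The series $\Phi$ is not linear in $y$, by~\eqref{eq:gadget}. Also $[t^n]A>0$ for all $n\ge1$, because of the paths with increasing labels and level steps $m$. So $A=\Phi(t,A)$ is an aperiodic smooth implicit-function schema. By~\cite[Theorem VII.3]{FS}, $A$ has a unique dominant singularity, which is of square root type. Composing with $\Psi$ gives a constant $c>0$ such that
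\begin{equation}\label{eq:sqrt}
P(t)=P(t_c)-c\sqrt{1-t/t_c}+O(t_c-t),\qquad t_c^n\,[t^n]P\sim\frac{c}{2\sqrt\pi}\,n^{-3/2}.
\end{equation}

\subsection{Exploring the pieces}
Let $B,B',B_1,B_2,\ldots$ be independent high pieces, with law proportional to the weight at $(t_c,y_c)$. By Proposition~\ref{prop:tails}, $|B|$ has exponential tails and $\EE\xi(B)=1$. Let $p_d$ be the expected number of buds of $B$ at level $d$. Then $(p_d)$ is a probability distribution on the positive integers. We set
\begin{equation}\label{eq:constants}
\mu=\EE|B|,\qquad\nu^2=\operatorname{Var}\xi(B)>0,\qquad\ell=\sum_d d\,p_d,\qquad\sigma=\frac{2\ell}{\nu\sqrt\mu}.
\end{equation}
For $s\in S\setminus\{0\}$, a high piece translated by $|s|$ can be attached to a new high root, for an interval of choices of its label. So the support of $(p_d)$ is stable under adding $|s|$, and \emph{its greatest common divisor is $1$}.

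Let $B_0$ be an independent finite set of pieces, with law proportional to the product of their weights. Starting from $B_0$, we replace a bud by $B_1$, then a bud by $B_2$, and so on. Let $E_n$ be the event that this process ends, after some number $N$ of steps, with a forest of $n$ vertices. Given $E_n$, this forest is uniform. If $B_0$ is instead a single piece, we get a uniform $S$-tree. \emph{All the estimates below apply to both models.}

We use two rules for choosing the next bud. In the \emph{depth order} we take the first bud in preorder. In the \emph{level order} we take a bud of least level, and break ties by preorder. For either rule, the pieces of the uniform forest have the law of $(B_0,\ldots,B_N)$ given $E_n$. We denote by $h_j$ the level of the root of $B_j$ in the forest, and by
$$W_k=\xi(B_0)+\sum_{j=1}^k(\xi(B_j)-1)$$
the number of buds waiting after step $k$.

We write $X=\tO(a)$ if, for every $\eps>0$, the probability that $|X|>n^\eps a$ decays faster than any power of $n$. Such estimates are uniform in their indices, and hence hold simultaneously for polynomially many values of them. By~\eqref{eq:sqrt}, $\PP(E_n)$ is at least of order $n^{-3/2}$, so \emph{they survive conditioning on $E_n$}. We have $|B_j|=\tO(1)$. For functions satisfying $|f(B)|\le C|B|$, the inequalities of Burkholder and Markov give
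\begin{equation}\label{eq:lln}
\sum_{j=i+1}^{i+k}f(B_j)=k\,\EE f(B)+\tO(\sqrt k),\qquad i+k\le n.
\end{equation}

From now on, statements about the forest are conditional on $E_n$, while expectations involving $B$ and $B'$ remain unconditional. By~\eqref{eq:lln}, $N=n/\mu+\tO(n^{1/2})$ and $W_k=\tO(n^{1/2})$. The set of labels of the forest is a set of $n$ independent uniform variables. Comparing with~\eqref{eq:lln}, we get for every interval $J\subseteq(0,1)$,
\begin{equation}\label{eq:labels}
\EE\,|\{v\in B:u_v\in J\}|=\mu|J|.
\end{equation}
For a function $g$ of pieces, we set $G_k(g)=\sum_{j=1}^kg(B_j)-\frac kN\sum_{j=1}^Ng(B_j)$.

\begin{lemma}\label{lem:walk}
Suppose that $|g(B)|\le C|B|$, and that $g(B)$ is centered and uncorrelated with $\xi(B)$. For either order,
$$N^{-1/2}\big(W_{\lfloor Nt\rfloor},\,G_{\lfloor Nt\rfloor}(g)\big)_{0\le t\le1}\longrightarrow\big(\nu\,\ee,\ \|g(B)\|_2\,\mathbf b\big),$$
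where $\mathbf b$ is a standard Brownian bridge independent of $\ee$. Moreover $\max W_k/\sqrt n$ and $\max|G_k(g)|/\sqrt n$ are bounded in $L^2$.
\end{lemma}

\begin{proof}
Condition on $B_0$ and on the set $\{B_1,\ldots,B_N\}$. The order of this set is uniform among those for which $W_k>0$ for $k<N$. By the cycle lemma, every order has exactly $\xi(B_0)$ cyclic shifts with this property. So we may take a uniform order and apply one of these shifts at random.

For the uniform order, we apply the result on sampling without replacement to the vectors $(\xi(B_j),g(B_j))$, centered by their average. Its hypotheses hold in probability, by~\eqref{eq:lln} and its analogue for squares. The limit is a pair of independent bridges. The shift occurs at a time when the first walk is within $O(\xi(B_0))=\tO(1)$ of its minimum. A bridge has a unique minimum, so Vervaat's theorem gives the first coordinate. The second bridge is shifted at an independent time, so it remains an independent bridge. A cyclic shift at most doubles the maximum of the centered sums, which gives the $L^2$ bound.
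\end{proof}

The next proof follows the ladder argument of Marckert and Mokkadem~\cite{MM}.

\begin{lemma}\label{lem:height}
In the depth order, $h_{k+1}=\frac{2\ell}{\nu^2}W_k+\tO(n^{1/4})$ for $k<N$.
\end{lemma}

\begin{proof}
For $1\le j\le k$, let $o_j=\min_{j\le i\le k}W_i-W_{j-1}$. The piece $B_j$ is an ancestor of $B_{k+1}$ if and only if $o_j\ge0$. In that case $o_j$ is the number of buds of $B_j$ after the one leading to $B_{k+1}$. Thus the ancestors correspond to the weak ascending ladder times of the walk with steps $\xi(B_k)-1,\xi(B_{k-1})-1,\ldots$, and the numbers $o_j$ are its ladder increments.

Remove the conditioning, and extend this walk by independent steps. The pairs $(B_j,o_j)$ at successive ladder times are then independent and identically distributed. By time reversal, the expected number of visits to $-i\le0$ before the first ladder time is the probability that the walk hits $-i$, which is $1$. Hence
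$$\PP(B_j\in\cdot\,,\ o_j=r)=\PP(B\in\cdot\,,\ \xi(B)>r).$$
So $o_j$ has mean $\nu^2/2$, and the level within $B_j$ of the bud leading to $B_{k+1}$ has mean $\ell$. Both have exponential tails. If $H$ is the number of ancestors, the analogue of~\eqref{eq:lln} gives
$$W_k=\tfrac{\nu^2}2H+\tO(1+\sqrt H),\qquad h_{k+1}=\ell H+\tO(1+\sqrt H).$$
The first equation shows that $H=\tO(n^{1/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(a)]
Let $v$ be the $i$th vertex in preorder, and let $B_k$ be the last piece whose root is among the first $i$ vertices. These $i$ vertices belong to $B_0,\ldots,B_k$. They include all the vertices of these pieces, except for some in $B_k$ and its $\tO(n^{1/2})$ ancestors. So $i=\mu k+\tO(n^{1/2})$.

The vertex $v$ belongs to $B_k$ or one of its ancestors, and it descends from the root of the parent piece of $B_{k+1}$ when this parent is not $B_0$. Hence $h_{k+1}-\tO(1)\le x_v\le h_k+\tO(1)$, where $h_0=h_{N+1}=0$. By Lemma~\ref{lem:height},
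\begin{equation}\label{eq:height}
x_v=\tfrac{2\ell}{\nu^2}W_k+\tO(n^{1/4}).
\end{equation}
Lemma~\ref{lem:walk} now gives the result, with $\sigma$ as in~\eqref{eq:constants}.
\end{proof}

\subsection{Equidistribution among levels}
In the depth order, let $Z_k(x)$ be the number of $j\in[k]$ with $h_j=x$. Let $Z(x)=Z_N(x)$ and $k(x)=\sum_{x'\le x}Z(x')$. The ancestors of a piece have roots at distinct levels, so \emph{they have only $\tO(1)$ vertices and buds at any given level}.

\begin{lemma}\label{lem:levels}
We have $Z(x)=\tO(n^{1/2})$. Moreover:
\begin{enumerate}
\item[(i)] In the depth order, $\sum_{j\in[k],\,h_j=x}f(B_j)=Z_k(x)\,\EE f(B)+\tO(n^{1/4})$ if $|f(B)|\le C|B|$.
\item[(ii)] $Z_k(x+1)=Z_k(x)+\tO(n^{1/4})$.
\item[(iii)] In the depth order, the number of vertices of $B_1,\ldots,B_k$ with level $x$ and label in a fixed interval $J$ is $\mu|J|Z_k(x)+\tO(n^{1/4})$.
\item[(iv)] In the level order, $W_{k(x)}=\ell Z(x)+\tO(n^{1/4})$ and $W_k=\ell Z(h_k)+\tO(n^{1/4})$.
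\end{enumerate}
\end{lemma}

\begin{proof}
The buds of a piece have a greater level than its root. So in the level order all the buds of level $x$ are waiting at the same time, and $Z(x)\le\max W_k=\tO(n^{1/2})$.

Without the conditioning, $h_j$ is determined by $B_0,\ldots,B_{j-1}$. Hence the pieces with $h_j=x$ form the beginning of a sequence of independent copies of $B$. So (i) follows from~\eqref{eq:lln}. In the sums over $d$ below, the terms with $d>n^\eps$ are negligible because of the exponential tails, so the errors add up to $\tO(n^{1/4})$.

We count the buds of $B_0,\ldots,B_k$ at level $x$ in the depth order. Those still waiting after step $k$ belong to ancestors of $B_{k+1}$, and there are $Z_k(x)$ others. By (i),
$$Z_k(x)=\sum_{d\ge1}p_dZ_k(x-d)+r(x),\qquad r(x)=\tO(n^{1/4}).$$
With $p(z)=\sum p_dz^d$, this reads
$$(1-z)\sum_{x\ge0}Z_k(x)z^x=\frac{1-z}{1-p(z)}\sum_{x\ge0}r(x)z^x.$$
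The series $p$ has radius of convergence greater than $1$. Since its support has greatest common divisor $1$, the only zero of $1-p$ in the closed unit disc is a simple zero at $1$. So the coefficients of $(1-z)/(1-p(z))$ are absolutely summable, which proves (ii).

For (iii), apply (i) to the pieces rooted at level $x-d$, use (ii), and sum over $d$ using~\eqref{eq:labels}. For (iv), the buds waiting after step $k(x)$ are the buds above level $x$ of the pieces rooted at levels at most $x$. By (i) and (ii), their number is
$$\sum_{d\ge0}Z(x-d)\sum_{d'>d}p_{d'}+\tO(n^{1/4})=\ell Z(x)+\tO(n^{1/4}).$$
Finally $|k-k(h_k)|=\tO(n^{1/2})$, and $W$ varies by $\tO(n^{1/4})$ over such an interval by~\eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(b)]
By Lemma~\ref{lem:levels}, in the level order,
$$L(x)=\mu Z(x)+\tO(n^{1/4})=\tfrac\mu\ell W_{k(x)}+\tO(n^{1/4}).$$
The pieces $B_0,\ldots,B_{k(x)}$ contain all the vertices of level less than $x$, and $\tO(n^{1/2})$ others. So $x=x_{(i)}$ implies $i=\mu k(x)+\tO(n^{1/2})$. We conclude by Lemma~\ref{lem:walk}, since $\nu\sqrt\mu/\ell=2/\sigma$.
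\end{proof}

Since $\ee$ is positive on $(0,1)$, this proof also shows that, with probability tending to $1$,
\begin{equation}\label{eq:bulk}
Z(x)\ge n^{2/5}\quad\text{for all $x$ within a fixed distance of the $\eps$-bulk.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(c)]
Fix $D>m$. The statements below hold with probability tending to $1$, simultaneously for all $\yy\in\rho$ and all levels as in~\eqref{eq:bulk}. Each of these levels has low and high vertices, by Lemma~\ref{lem:levels}(iii). Let $\Delta_v=y_v-x_v$. Let $M^+(x)$ and $M^-(x)$ be the maximum and minimum of $\Delta$ over the high vertices of level $x$.

If $v$ is low and $w$ is high, then $y_w-y_v=m$ is a hyperplane of the arrangement. When $x_w-x_v=m\pm1$, the points $\xx$ and $\yy$ are on the same side of it. Hence every low vertex $v$ satisfies
\begin{equation}\label{eq:low}
M^+(x_v+m-1)-1<\Delta_v<M^-(x_v+m+1)+1.
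\end{equation}
In particular $M^+(x)<M^-(x+2)+2$.

We claim that $M^-(x)\le M^+(x+d)$ for $|d|\le D+2$. Choose integers $0=d_0,d_1,\ldots,d_r=d$ with consecutive differences in $S\cup(-S)$. Choose disjoint intervals $J_0,\ldots,J_r\subset(\frac12,1)$, ordered in such a way that sites $(x+d_i,u_i)$ with $u_i\in J_i$ are consecutively adjacent. Cut the depth order into $r+1$ blocks of consecutive pieces, numbered from $0$, each having at least $Z(x)/(r+2)$ pieces rooted at level $x$. By Lemma~\ref{lem:levels}, block $i$ has more than $n^{1/3}$ vertices with level $x+d_i$ and label in $J_i$. Pick one of them, $v_i$, which is not in an ancestor of the first piece of the next block. Then $v_0\prec\cdots\prec v_r$, and consecutive vertices are adjacent. By Lemma~\ref{lem:bij}, $\Delta_{v_0}<\cdots<\Delta_{v_r}$, which proves the claim.

It follows that $|M^+(x)-M^+(x')|<2$ whenever $|x-x'|\le D$. Together with~\eqref{eq:low}, this gives $|\Delta_v-M^+(x_v)|\le4$ for every $v$ in the bulk. So two such vertices satisfy $|\Delta_v-\Delta_w|\le10+2x_{(n)}/D$. Since $x_{(n)}/\sqrt n$ is tight and $D$ is arbitrary, the result follows.
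\end{proof}

\subsection{The scaling constant}
We use a classical identity from the theory of cluster expansions, which also underlies the gas model of~\cite[Section 7]{Ber}.

\begin{proof}[Proof of~\eqref{eq:sigma}]
By~\eqref{eq:sqrt}, we must show that $c\sigma=\sqrt2$. For a finite set $V$ of sites, let $\tr(V)$ be the number of linked trees on $V$. By the proof of Lemma~\ref{lem:bij}, it counts the acyclic orientations of the adjacency graph of $V$ whose only source is $\min V$. By Greene and Zaslavsky~\cite{GZ}, it therefore equals $\sum_H(-1)^{e(H)-|V|+1}$, where $H$ runs over the connected spanning subgraphs and $e(H)$ is the number of edges. Deleting any given vertex $v$ from $H$ gives
$$\tr(V)=\sum\ \prod_i\tr(V_i),$$
where the sum is over the partitions of $V\setminus\{v\}$ into blocks $V_i$ each containing a site adjacent to $v$.

The series $tP'(t)$ counts trees with a marked vertex, which we translate to a site $(0,u)$. Let $D_n(u)$ be the number of $x\in\ZZ$ such that $(x,u)$ is adjacent to some vertex of a uniform $S$-tree with $n$ vertices. The exponential formula gives
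\begin{equation}\label{eq:cluster}
P'(t)=\int_0^1\exp\Big(\sum_{n\ge1}\EE D_n(u)\;t^n\,[t^n]P\Big)du.
\end{equation}

We have $D_n(u)\le x_{(n)}+2m+1$. Moreover $\EE x_{(n)}\sim\sigma\sqrt{\pi n/2}$, by~\eqref{eq:height} and Lemma~\ref{lem:walk}. Conversely, fix $u$. With probability tending to $1$, each level $x$ of the $\eps$-bulk has a vertex with label greater than $u$, and this vertex is adjacent to $(x-m,u)$. The size of the $\eps$-bulk, divided by $\sigma\sqrt n$, converges to a difference of two quantiles of $\ee$, which increases to $\max\ee$ as $\eps\to0$. By Fatou's lemma, both $\int_0^1\EE D_n(u)\,du$ and $\sup_u\EE D_n(u)$ are equivalent to $\sigma\sqrt{\pi n/2}$.

We insert these bounds and~\eqref{eq:sqrt} in~\eqref{eq:cluster}, using Jensen's inequality for the lower bound. As $t\uparrow t_c$, we get
$$\log P'(t)\sim\frac{c\sigma}{2\sqrt2}\,\log\frac1{1-t/t_c}.$$
But~\eqref{eq:sqrt} shows that $P'(t)$ is of order $(1-t/t_c)^{-1/2}$. Hence $c\sigma=\sqrt2$.
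\end{proof}

\subsection{Sums over pairs of vertices}
Let $Q=\sum_xL(x)^2$. By Lemma~\ref{lem:levels}, in the level order,
\begin{equation}\label{eq:Q}
Q=\mu^2\sum_xZ(x)^2+\tO(n^{5/4})=\frac{\mu^2}\ell\sum_{k=1}^NW_k+\tO(n^{5/4}).
\end{equation}
In particular $Q/n^{3/2}\to\frac2\sigma\mB$. All the error terms of this subsection are deterministically bounded by a power of $n$. So an error $\tO(n^{5/4})$ is also $o(n^{3/2})$ in $L^2$.

\begin{lemma}\label{lem:local}
Suppose that $|H(d,B,B')|\le C|B||B'|$, and that $H$ vanishes for $|d|>C(|B|+|B'|)$. Then, in the depth order,
\begin{equation}\label{eq:localB}
\sum_{1\le i<j\le N}H(h_j-h_i,B_i,B_j)=\frac{Q}{2\mu^2}\sum_{d\in\ZZ}\EE H(d,B,B')+\tO(n^{5/4}).
\end{equation}
If $F(d,u,u')$ is bounded and vanishes for large $|d|$, then
\begin{equation}\label{eq:localV}
\sum_{v\prec w}F(x_w-x_v,u_v,u_w)=\frac Q2\sum_{d\in\ZZ}\iint F(d,u,u')\,du\,du'+\tO(n^{5/4}).
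\end{equation}
\end{lemma}

\begin{proof}
Let $\overline H(d,B)$ be the average of $H(d,B,B')$ over $B'$. Without the conditioning, the variables
$$X_j=\sum_{i<j}\big(H(h_j-h_i,B_i,B_j)-\overline H(h_j-h_i,B_i)\big)$$
are martingale differences. Replace $X_j$ by $0$ if the process has ended, if an earlier piece has size greater than $n^\eps$, or if $\max_xZ_{j-1}(x)>n^{1/2+\eps}$. Then $\|X_j\|_r\le C_rn^{1/2+3\eps}$ for all $r$. On $E_n$, this replacement changes none of $X_1,\ldots,X_N$, except with negligible probability. So Burkholder's inequality gives $\sum_{j\le N}X_j=\tO(n)$.

By Lemma~\ref{lem:levels}(i) and (ii),
$$\sum_{i<j}\overline H(h_j-h_i,B_i)=Z_{j-1}(h_j)\sum_d\EE H(d,B,B')+\tO(n^{1/4}).$$
Since $\sum_jZ_{j-1}(h_j)=\sum_x\binom{Z(x)}2$, summing over $j$ gives~\eqref{eq:localB}.

For~\eqref{eq:localV}, take $H(d,B,B')=\sum_{v\in B,\,w\in B'}F(d+x_w-x_v,u_v,u_w)$, and use~\eqref{eq:labels}. The two left-hand sides differ only through pairs, at a bounded difference of levels, which meet $B_0$, lie in one piece, or lie in a piece and one of its ancestors. There are $\tO(n)$ such pairs.
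\end{proof}

For a bounded antisymmetric function $f(u,u')$, we set
$$\tau(f)=\sum_{x_v<x_w}f(u_v,u_w),\qquad\overline f(u)=\int_0^1f(u,u')\,du'.$$
We write $\tau$ for $\tau(f)$ when $f(u,u')=\sgn(u-u')$.

\begin{lemma}\label{lem:kendall}
If $\overline f=0$, then $\tau(f)=\tO(n^{5/4})$. Moreover there is a constant $\gamma$ such that
$$n^{-3/2}\,(Q,\ \tau-\gamma Q)\longrightarrow\big(\tfrac2\sigma\mB,\ \tfrac13\mN\big),$$
with $\mB$ and $\mN$ independent. The left-hand side is bounded in $L^2$.
\end{lemma}

\begin{proof}
Let $f(B,B')=\sum_{v\in B,\,w\in B'}f(u_v,u_w)$, and let $U=\sum_{1\le i<j\le N}f(B_i,B_j)$ in the level order. Up to $\tO(n)$, the difference $\tau(f)-U$ is the sum~\eqref{eq:localB} for
$$H(d,B,B')=\sum_{v\in B,\,w\in B'}f(u_v,u_w)\big(\sgn(d+x_w-x_v)-\sgn(d+\tfrac12)\big).$$
So $\tau(f)=U+c_fQ+\tO(n^{5/4})$, where
$$c_f=\frac1{2\mu^2}\,\EE\sum_{v\in B,\,w\in B'}f(u_v,u_w)(2x_w-2x_v-1).$$
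Each of the three terms involves the levels of at most one of the two pieces. By~\eqref{eq:labels} applied to the other piece, $c_f=0$ when $\overline f=0$.

Next we use Hoeffding's decomposition. Let $g(B)=\mu\sum_{v\in B}\overline f(u_v)$, and write $f(B,B')=g(B)-g(B')+r(B,B')$. The average of $r$ over either variable is $0$. Two applications of Burkholder's inequality give $\sum_{i<j\le k}r(B_i,B_j)=\tO(n)$ for $k\le n$. Also $\sum_{i<j}(g(B_i)-g(B_j))=2\sum_kG_k(g)$. Hence
\begin{equation}\label{eq:tau}
\tau(f)=c_fQ+2\sum_{k=1}^NG_k(g)+\tO(n^{5/4}).
\end{equation}
This proves the first assertion.

For $f(u,u')=\sgn(u-u')$ we have $g=2\mu Y$, where $Y=\sum_{v\in B}(u_v-\frac12)$ is centered. Write $Y=\lambda(\xi-1)+Y'$ with $Y'$ uncorrelated with $\xi$. Since $G_k(\xi-1)=W_k+\tO(1)$, Equations~\eqref{eq:Q} and~\eqref{eq:tau} give a constant $\gamma$ such that
$$\tau-\gamma Q=4\mu\sum_kG_k(Y')+\tO(n^{5/4}).$$
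The integral of a standard bridge is Gaussian with variance $1/12$. By Lemma~\ref{lem:walk}, it only remains to show that $\EE Y'^2=\mu/12$.

Multiply the weight of each vertex by $e^{\theta(u-1/2)}/M(\theta)$, where $u$ is its label and $M(\theta)=\int_0^1e^{\theta(u-1/2)}du$. (The buds of a piece keep their weight.) This does not change $P$, since only the relative order of the labels matters. It changes $A,\Phi,\Psi$ into series $A_\theta,\Phi_\theta,\Psi_\theta$ which still satisfy~\eqref{eq:system}. Consider
\begin{align*}
\Lambda(\theta,s)=\frac{\Phi_\theta(t_c,y_ce^s)}{y_ce^s}&=\EE\exp\big(\theta Y+s(\xi-1)-|B|\log M(\theta)\big)\\
&=1+\tfrac12\EE\big(\theta Y+s(\xi-1)\big)^2-\tfrac{\mu}{24}\theta^2+O(|\theta|^3+|s|^3).
\end{align*}
This function is convex in $s$. For small $\theta$, its minimum is attained at some $s=O(\theta)$, and equals $1+\frac12\theta^2(\EE Y'^2-\mu/12)+O(|\theta|^3)$.

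The minimum is at most $1$, because $A_\theta(t_c)\le P(t_c)$ is a finite fixed point of $\Phi_\theta(t_c,\cdot)$. If it were less than $1$, we would have $\Phi_\theta(t,y)\le y$ for some $(t,y)$ close to $(t_c,y_c)$ with $t>t_c$. Iterating from $0$ would give $A_\theta(t)\le y$. Then $P(t)\le\Psi_\theta(t,y)<\infty$ by Proposition~\ref{prop:tails}, which is impossible. So the minimum is $1$, and $\EE Y'^2=\mu/12$.
\end{proof}

The last lemma uses a cyclic symmetry which is well known for the Shi and Linial arrangements.

\begin{lemma}\label{lem:rotation}
If $S=\{a-s\mid s\in S\}$, then $\gamma=a/3$.
\end{lemma}

\begin{proof}
We work with a uniform $S$-tree; the constant $\gamma$ is the same in both models. Let $\psi(x)=\max(-1,\min(1,x))$, and consider the sum over unordered pairs
$$\tau_a(f)=\sum_{\{v,w\}}\psi\big(x_w+au_w-x_v-au_v\big)f(u_v,u_w).$$
Note that $\tau_0(f)=\tau(f)$, and that $\sum_{d\in\ZZ}(\psi(d+b)-\psi(d))=2b$ for all $b\in\RR$. So~\eqref{eq:localV} gives
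\begin{equation}\label{eq:shear}
\tau_a(f)=\tau(f)-aQ\iint(u-u')f(u,u')\,du\,du'+\tO(n^{5/4}).
\end{equation}

For $\theta\in(0,1)$, send the site $(x,u)$ to $(x,u-\theta)$ if $u>\theta$, and to $(x-a,u-\theta+1)$ if $u<\theta$. This map preserves Lebesgue measure, subtracts a constant from $x+au$, and preserves adjacency by the hypothesis on $S$. The number $\tr(V)$ depends only on the adjacency graph of $V$. So the map preserves the law of the vertex set of the tree, up to translation of the levels.

Apply this map to $\tau_a(f)$ with $f(u,u')=\sgn(u-u')$, and average over $\theta$. The order of two labels changes exactly when $\theta$ lies between them. Hence $\EE\tau_a(f)=\EE\tau_a(f_0)$, where $f_0(u,u')=\sgn(u-u')-2(u-u')$. As $\overline{f_0}=0$, Lemma~\ref{lem:kendall} and~\eqref{eq:shear} give $\EE\tau_a(f_0)=o(n^{3/2})$. They also give $\EE\tau_a(f)=(\gamma-a/3)\,\EE Q+o(n^{3/2})$. Since $\EE Q$ is of order $n^{3/2}$, we get $\gamma=a/3$.
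\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
For $z\in\RR\setminus\ZZ$, let $\chi(z)$ be the number of $s\in S$ such that $z$ lies between $0$ and $s$. The number of $s\in S$ lying between $\frac12$ and $z$ is $\frac{|S|}2+\frac\eta2\sgn(z)-\chi(z)$. Using the point $\mathbf z\in\rho$ of~\eqref{eq:z}, we get
\begin{equation}\label{eq:dist}
\dist(\rho)=\frac{|S|}2\binom n2+\frac\eta2\sum_{i<j}\sgn(z_i-z_j)-\sum_{i<j}\chi(z_i-z_j).
\end{equation}

Suppose that $-m\in S$. If $v\prec w$ and $x_w-x_v=d$, then $d<z_w-z_v<d+1$. So the last sum in~\eqref{eq:dist} has the form~\eqref{eq:localV}, with $F(d,u,u')=\chi\big((d+\frac12)\sgn(u-u')\big)$. Since $\sum_d\chi(d+\frac12)=\|S\|$, it equals $\frac12\|S\|Q+\tO(n^{5/4})$. In the first sum, the pairs at different levels contribute $\tau$. The pairs at the same level contribute $\tO(n^{5/4})$ by~\eqref{eq:localV}, because $\iint\sgn(u-u')\,du\,du'=0$. Thus
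$$\dist(\rho)-\frac{|S|}2\binom n2=-\frac{\|S\|-\eta\gamma}2\,Q+\frac\eta2(\tau-\gamma Q)+\tO(n^{5/4}),$$
and the theorem follows from Lemmas~\ref{lem:kendall} and~\ref{lem:rotation}.

If $-m\notin S$, reverse the coordinates. The first sum in~\eqref{eq:dist} becomes the opposite of the corresponding sum for $-S$, and the second becomes the corresponding sum for $-S$. So the result holds with $\gamma_S=-\gamma_{-S}$. The integer $a$ also changes sign, so the formula $\gamma=a/3$ is preserved.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Heaps and polymers}
The oriented graphs in the proof of Lemma~\ref{lem:bij} are heaps in the sense of Viennot~\cite{Vie}. An encoding of heaps of dimers by walks was used in~\cite{HMS} to find the local limit of directed animals. The numbers $\tr(V)$ are, up to sign, the cluster weights of the one-dimensional gas of~\cite{Ber}. So the version of Theorem~\ref{thm:shape} for $S$-trees gives the scaling limit of the large clusters of this gas. For continuous hard rods, the corresponding clusters are projections of three-dimensional branched polymers, which Kenyon and Winkler~\cite{KW} described in terms of uniform labeled trees.

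\subsection{Open questions}
Our proof expresses $\gamma_S$ through the law of a piece, but we have a closed form only when $S$ has a center of symmetry.

\begin{question}
Is there a simple formula for $\gamma_S$ in general? Is the coefficient $\alpha$ always positive?
\end{question}

We have treated the arrangements which use the same set $S$ for all pairs of coordinates. Our results do not cover the families with several types of coordinates studied in~\cite[Section 5]{Ber}.

\begin{question}
Does Theorem~\ref{thm:shape} extend to these families, under a suitable connectivity assumption? What are the limits for deformations of the Coxeter arrangements of types $B$, $C$ and $D$?
\end{question}

\end{document}
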